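\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\irr}[1]{\operatorname{Irr}(#1)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\nlgc}{\mathbf{GC}^{*}}

\begin{document}

\title[Galois conjugate characters of equal degree]{A short proof of the classification of groups whose non-linear characters of equal degree are Galois conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolfi and Yadav determined the finite groups in which non-linear irreducible characters of equal degree are Galois conjugate. We give a short proof of their theorem, and we add a condition that is missing from one of its cases. Perfect groups are covered, as before, by a theorem of Dolfi, Navarro and Tiep. All other groups are treated without the classification of finite simple groups.
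\end{abstract}

\maketitle

\section{Introduction}

The finite groups in which no non-linear character degree is repeated have been known since the work of Berkovich, Chillag and Herzog \cite{BCH} in 1992. One source of repeated degrees is Galois theory. If $G$ is a finite group, $\chi\in\irr G$ and $\sigma$ is an automorphism of the cyclotomic field $\Q_{|G|}$, then $\chi^\sigma\colon g\mapsto\chi(g)^\sigma$ is an irreducible character of the same degree, called a \emph{Galois conjugate} of $\chi$. Dolfi and Yadav \cite{DY} described the groups in which this accounts for every repetition of a non-linear degree. We prove their theorem in the following form.

\begin{thmA}
In a finite group $G$, any two non-linear irreducible characters of equal degree are Galois conjugate if and only if $G$ is abelian or of one of the following types.
\begin{description}
\item[(a)] $G$ is a $p$-group, for a prime $p$, with $|G'|=p$ and cyclic center.
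\item[(b)] $G$ is a Frobenius group whose kernel $K$ and complement $L$ satisfy one of the following:
\begin{description}
\item[(b1)] $|K|=3^2$ and $L\cong Q_8$;
\item[(b2)] $K$ is elementary abelian of order $q^n$, for a prime $q$, and $L$ is cyclic of order $(q^n-1)/d$, with $d\mid q-1$ and $(d,n)=1$;
\item[(b3)] $K$ is a Suzuki $2$-group of order $|K'|^2$, $L$ is cyclic of order $|K'|-1$, and
\begin{equation}\tag{$*$}\label{star}
|\cent Kx|=2|K'|\quad\text{for all } x\in K\setminus K'.
\end{equation}
\end{description}
\item[(c)] $G$ is one of the simple groups
$$\mathsf{A}_5,\ L_3(2),\ Sz(8),\ {}^3D_4(2),\ M_{22},\ J_2,\ J_3,\ Ru,\ Th,$$
or one of $\mathsf{A}_5\times Sz(8)$, $\mathsf{A}_5\times Th$, $L_3(2)\times Sz(8)$.
\end{description}
\end{thmA}

Condition \eqref{star} does not appear in the arXiv text of \cite{DY}, to which all our references are made. This is the only difference between the two statements. Thus the ``only if'' part of Theorem~A implies that of \cite{DY}. The ``if'' part is false without \eqref{star}: Remark~\ref{example} gives a counterexample of order $2^{12}\cdot 63$. The theorem of \cite{BCH}, which is deduced from Theorem~A in \cite{DY}, is not affected.

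\begin{corB}
The non-linear irreducible characters of a non-abelian finite group $G$ have pairwise distinct degrees if and only if $G$ is an extraspecial $2$-group, or is of type {\rm(b1)}, or is of type {\rm(b2)} with $d=1$.
\end{corB}

For perfect groups, Theorem~A is an earlier result of Dolfi, Navarro and Tiep \cite{DNT}, which rests on the classification of finite simple groups. As in \cite{DY}, we quote it (Theorem~\ref{DNT}). What \cite{DY} adds is the case $G'<G$. We prove this case from textbook results, using nothing from \cite{DY} or \cite{DNT}.

The main simplification is the following. Multiplying a character by a linear one preserves its degree but may change the order of its determinant, whereas Galois conjugation preserves both. Hence every prime divisor of $|G:G'|$ divides every non-linear degree, and Thompson's normal $p$-complement theorem applies. It follows quickly that a non-perfect group with our property is nilpotent or Frobenius (Proposition~\ref{frobenius}). No induction and no solvability hypothesis are needed. This replaces both the inductive reduction for solvable groups in \cite{DY} and the analysis of non-abelian composition factors there, which depends on the classification of finite simple groups. Next, $p$-groups are handled by a remark on kernels and the Three Subgroups Lemma, without the structure theorem of Brady, Bryce and Cossey. Finally, non-abelian Frobenius kernels are handled by writing a sum of squares of degrees in base $q^2$ and by comparing eigenvalues, without Shult's theorem or Higman's structure theory of Suzuki $2$-groups.

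Several ideas are borrowed. Determinantal orders are used to control inertia groups in \cite[Lemma 3.3]{DY}. The treatment of abelian kernels, the use of complex conjugation in Lemma~\ref{suzuki} and the centralizer count that ends Theorem~\ref{nonabelian} also follow \cite{DY}. Comparing eigenvalues of a cyclic group of automorphisms is Higman's method \cite{Hig}; it is applied to a related problem in \cite{ZY}. Lemma~\ref{digits} is a variant of known results on characters of distinct degrees lying over an invariant character; see \cite{BIK,Lou}.

\section{Preliminaries}

All groups are finite, and our notation is that of \cite{Is}. In particular, $o(\chi)$ is the order of the linear character $\det\chi$, and $\irr{G|\theta}$ is the set of irreducible characters of $G$ over a character $\theta$ of a normal subgroup. We write $\irr G^{\#}$ for $\irr G\setminus\{1_G\}$ and $\varphi$ for Euler's function.

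\begin{defi}
Following \cite{DY}, let $\nlgc$ be the class of groups whose non-linear irreducible characters of any given degree are all Galois conjugate.
\end{defi}

This class is closed under taking factor groups. Galois conjugation preserves kernels and determinantal orders, and it commutes with induction and with conjugation by group elements.

We use the following standard facts on a Frobenius group $G=KL$ with kernel $K$ and complement $L$ (see \cite[V.8]{H} and \cite[(6.34)]{Is}). The kernel is nilpotent, and it is abelian if $|L|$ is even. The Sylow subgroups of $L$ are cyclic or generalized quaternion, and $L$ acts fixed point freely on every $L$-invariant section of $K$. Induction is a bijection from the $L$-orbits on $\irr K^{\#}$, all of which are regular, to the irreducible characters of $G$ that are non-trivial on $K$. We also quote two theorems.

\begin{thm}[{Thompson; \cite[(12.2)]{Is}}]\label{thompson}
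If a prime $p$ divides the degree of every non-linear irreducible character of $G$, then $G$ has a normal $p$-complement.
\end{thm}

\begin{thm}[{\cite[Theorem A]{DNT}}]\label{DNT}
A non-trivial perfect group lies in $\nlgc$ if and only if it is one of the twelve groups in part {\rm(c)} of Theorem~A.
\end{thm}

(The hypothesis in \cite{DNT} concerns non-principal characters. In a perfect group these are the non-linear ones.)

The hypothesis $G\in\nlgc$ will enter mainly through the next two lemmas.

\begin{lem}\label{det}
Let $G\in\nlgc$, let $p$ be a prime and let $N$ be a normal $p'$-subgroup of $G$. Let $\theta\in\irr N$, $I=I_G(\theta)$ and $\alpha\in\irr{I|\theta}$, and suppose that $\alpha^G$ is non-linear. If $p$ divides $|I:I'|$, then $p$ divides $\alpha(1)$.
\end{lem}

\begin{proof}
Let $\Lambda\neq1$ be the group of linear characters of $I$ of $p$-power order, and take $\lambda\in\Lambda$. As $\lambda$ is trivial on $N$, we have $\lambda\alpha\in\irr{I|\theta}$. So $\alpha^G$ and $(\lambda\alpha)^G$ are irreducible of the same degree, and $(\alpha^\sigma)^G=(\lambda\alpha)^G$ for some Galois automorphism $\sigma$. Then $\theta^\sigma=\theta^g$ for some $g\in G$. Since $I_G(\theta^\sigma)=I$, the uniqueness of Clifford correspondents gives $\alpha^\sigma=(\lambda\alpha)^g$. Hence $o(\lambda\alpha)=o(\alpha)$ for all $\lambda\in\Lambda$.

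If $p\nmid\alpha(1)$, then $\det(\lambda\alpha)=\lambda^{\alpha(1)}\det\alpha$ runs through the whole coset $\Lambda\det\alpha$. This coset contains an element of order prime to $p$ and an element of order divisible by $p$, a contradiction.
\end{proof}

\begin{lem}\label{digits}
Let $G\in\nlgc$ be a Frobenius group whose kernel $K$ is a $q$-group of exponent $e\le q^2$. Let $N\le\zent K$ be normal in $G$ and let $\nu\in\irr N^{\#}$. Then $|\irr{K|\nu}|\le\varphi(e)$. Moreover, $|\irr{K|\nu}|$ is $1$ if $|K:N|$ is a square, and is $q$ otherwise.
\end{lem}

\begin{proof}
As $I_G(\nu)=K$, distinct members of $\irr{K|\nu}$ induce distinct non-linear irreducible characters of $G$, with values in $\Q_e$. So if $m_i$ is the number of members of degree $q^i$, then $m_i\le\varphi(e)<q^2$. Therefore
$$|K:N|=\sum_i m_i\,q^{2i}$$
is the expansion of a power of $q$ in base $q^2$. It has just one non-zero digit, which is $1$ if $|K:N|$ is a square and $q$ otherwise.
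\end{proof}

The following fact is well known.

\begin{lem}\label{vanish}
Let $P$ be a $p$-group with $|P'|=p$. Each non-linear $\chi\in\irr P$ vanishes outside $\zent P$, and $\chi(1)^2=|P:\zent P|$.
\end{lem}

\begin{proof}
A generator $z$ of $P'$ is central and acts as a scalar $\varepsilon\ne1$ in a representation affording $\chi$. A non-central element $g$ is conjugate to $gz$, so $\chi(g)=\varepsilon\chi(g)$ and $\chi(g)=0$. The degree now follows from $[\chi,\chi]=1$.
\end{proof}

Let $V$ be a faithful irreducible module of dimension $n$ over $\GF(q)$, $q$ a prime, for a cyclic group $L$. By \cite[II.3.10]{H}, $n$ is the order of $q$ modulo $|L|$, and we can identify $V$ with $F=\GF(q^n)$ and $L$ with a subgroup of $F^\times$ acting by multiplication. The eigenvalues of multiplication by $c\in F$ are the $c^{q^i}$, $0\le i<n$.

\begin{lem}\label{eigen}
Let a cyclic group $L$ act fixed point freely on a space $V$ of dimension $n\geq 1$ over $\GF(q)$, $q$ a prime. Assume that $|L|\ge(q^n-1)/(q-1)$. Then:
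\begin{description}
\item[(a)] $V$ is irreducible;
\item[(b)] $V$ is not a homomorphic image of the $L$-module $V\wedge V$;
\item[(c)] if $q=2$ and $L$ acts on $\End_{\GF(2)}(V)$ by conjugation, then the non-zero elements of any irreducible submodule are invertible maps.
\end{description}
\end{lem}

\begin{proof}
(a) A non-zero submodule has more than $|L|\ge q^{n-1}$ elements. We may now take $V=F$ and $L=\langle\xi\rangle\le F^\times$.

(b) The eigenvalues on $V\wedge V$ of the generator of $L$ are the $\xi^{q^i+q^j}$ with $0\le i<j<n$. None of them is $\xi$, because $0<q^i+q^j-1<|L|$.

(c) Here $|L|=2^n-1$. By the linear independence of field automorphisms and a dimension count,
$$\End_{\GF(2)}(F)=E_0\oplus\dots\oplus E_{n-1},\qquad E_k=\{v\mapsto cv^{2^k}\mid c\in F\}.$$
Conjugation by $\xi$, that is $f\mapsto\xi^{-1}\circ f\circ\xi$, multiplies $c$ by $\xi^{2^k-1}$. So its eigenvalues on $E_k$ are the $\xi^{2^i(2^k-1)}$. Doubling modulo $2^n-1$ permutes the $n$ binary digits cyclically, so the least non-negative residue of $2^i(2^k-1)$ has exactly $k$ digits equal to $1$. Thus distinct summands have no common eigenvalue, and an irreducible submodule lies in a single $E_k$. The non-zero elements of $E_k$ are invertible.
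\end{proof}

\section{$\nlgc$-groups}

\begin{thm}\label{nilpotent}
A non-abelian nilpotent group $G$ lies in $\nlgc$ if and only if it is of type {\rm(a)}.
\end{thm}

\begin{proof}
Write $Z=\zent G$. Let $G$ be of type (a). By Lemma~\ref{vanish}, a non-linear $\chi\in\irr G$ is zero outside $Z$ and equals $|G:Z|^{1/2}\lambda$ on $Z$, with $\lambda\in\irr Z$ non-trivial on $G'$ and hence faithful. The faithful linear characters of $Z$ are Galois conjugate, so $G\in\nlgc$.

Conversely, let $G\in\nlgc$. For some prime $p$, the group $G$ has a non-linear irreducible character $\chi$ of $p$-power degree. By Lemma~\ref{det} with $N=1$, $G/G'$ is a $p$-group, and hence so is $G$. For every linear $\lambda\in\irr G$, the characters $\lambda\chi$ and $\chi$ are Galois conjugate. They have the same kernel, so $\ker\chi\le\ker\lambda$. Thus $\ker\chi<G'$, and this holds for every non-linear $\chi\in\irr G$. If $|G'|=p$, these characters are therefore faithful and $Z$ is cyclic.

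It remains to exclude $|G'|>p$, and by passing to a factor group we may assume $|G'|=p^2$. Let $N<G'$ be any normal subgroup of $G$ of order $p$, and put $W/N=\zent{G/N}$. By the case just treated, $W/N$ is cyclic and $G$ has an irreducible character with kernel $N$ and degree $|G:W|^{1/2}$.

Suppose that $G'\le Z$. Then $W/Z$ is cyclic, and $[g^p,h]=[g,h]^p$ for all $g,h\in G$. If $G'$ is cyclic, this identity gives $W/Z=\Omega_1(G/Z)$. So the abelian group $G/Z$ is cyclic, which is absurd. If $G'$ is elementary abelian, it shows that $G/Z$ has exponent $p$, so $|W:Z|\le p$. Then $|G:W|$ is whichever of $|G:Z|$ and $|G:Z|/p$ is a square, and it does not depend on $N$. Two choices of $N$ now give non-linear characters of equal degree with different kernels, a contradiction.

Hence $N=G'\cap Z$, and $C=\cent G{G'}$ has index $p$. As $[W,G]\le N$, the $p$-th powers of elements of $W$ are central in $G$. Since $W/N$ is cyclic and $G'\not\le Z$, this forces $W=G'$. The Three Subgroups Lemma gives $[C',G]=1$, so $C'\le N$. Thus $G/N$ has an abelian subgroup of index $p$, whence $|G:W|^{1/2}=p$ and $|G|=p^4$. Now all non-linear irreducible characters of $G$ have degree $p$. Some of them are trivial on $N$ and some are not, a contradiction.
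\end{proof}

The next result does not assume that $G$ is solvable.

\begin{pro}\label{frobenius}
If $G\in\nlgc$ is neither perfect nor nilpotent, then $G$ is a Frobenius group whose complement is cyclic or isomorphic to $Q_8$.
\end{pro}

\begin{proof}
Let $\pi\ne\emptyset$ be the set of prime divisors of $|G:G'|$. By Lemma~\ref{det} with $N=1$ and Theorem~\ref{thompson}, $G$ has a normal $p$-complement for each $p\in\pi$. Let $K$ be the intersection of these subgroups. Then $K$ is a $\pi'$-group, $G/K$ is a nilpotent $\pi$-group, and $1<K\le G'$.

Let $\theta\in\irr K^{\#}$ and $I=I_G(\theta)$. As $(|K|,|I:K|)=1$, the character $\theta$ extends to some $\alpha\in\irr I$ \cite[(8.16)]{Is}. Also $\alpha^G$ is non-linear, because $K\le G'$. If $I>K$, then some $p\in\pi$ divides $|I:I'|$. By Lemma~\ref{det}, $p$ divides $\alpha(1)=\theta(1)$, which is a $\pi'$-number. Hence $I=K$.

By Brauer's permutation lemma \cite[(6.32)]{Is}, an element of $G\setminus K$ fixes no non-identity class of $K$. So $\cent Gx\le K$ for $1\ne x\in K$, and $G$ is a Frobenius group with kernel $K$. A complement $L\cong G/K$ is nilpotent and lies in $\nlgc$. If $L$ is abelian, it is cyclic. Otherwise Theorem~\ref{nilpotent} shows that $L$ is generalized quaternion with $|L'|=2$, so $L\cong Q_8$.
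\end{proof}

\begin{thm}\label{abelian}
Let $G=KL$ be a Frobenius group with abelian kernel $K$, where $L$ is cyclic or $L\cong Q_8$. Then $G\in\nlgc$ if and only if $G$ is of type {\rm(b1)} or {\rm(b2)}.
\end{thm}

\begin{proof}
Put $V=\irr K$. The non-linear irreducible characters of $G$ are the $\lambda^G$ with $1\ne\lambda\in V$, of degree $|L|$, and a single character of degree $2$ if $L\cong Q_8$. Galois automorphisms induce on $V$ the group $U$ of automorphisms $\lambda\mapsto\lambda^a$ with $(a,|K|)=1$. So $G\in\nlgc$ if and only if $LU$ is transitive on $V\setminus\{1\}$. In type (b1), $L$ itself is transitive. Transitivity forces $V$ to be elementary abelian, so we may assume that $V$ is a space of dimension $n$ over $\GF(q)$, $q$ a prime, with $U$ the group of scalars. Put $m=(q^n-1)/(q-1)$.

If $L\cong Q_8$, then $q$ is odd, $n\ge2$, and the involution of $L$ acts as $-1\in U$. So $|LU|\le4(q-1)$, and transitivity gives $m\le4$, that is, $q^n=9$.

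Let $L$ be cyclic. Transitivity of $LU$ implies $|L|\ge m$, and so does (b2). By Lemma~\ref{eigen}(a) we may therefore take $V=F=\GF(q^n)$ and $L\le F^\times$. Now transitivity means $LU=F^\times$. Since $F^\times$ is cyclic, this says that the indices $d=|F^\times:L|$ and $m=|F^\times:U|$ are coprime. As $d$ divides $(q-1)m$ and $m\equiv n\pmod{q-1}$, that holds if and only if $d\mid q-1$ and $(d,n)=1$.
\end{proof}

Recall that a \emph{Suzuki $2$-group} is a non-abelian $2$-group with more than one involution, whose involutions are permuted transitively by a cyclic group of automorphisms \cite{Hig}. We need only this definition.

\begin{lem}\label{suzuki}
Let $G=KL$ be a Frobenius group with $L$ cyclic and $K$ a $2$-group such that $|K:K'|=|K'|=|L|+1$. Then $K$ is a Suzuki $2$-group, $K'\le\zent K$, and $1\ne x^2\in K'$ for all $x\in K\setminus K'$. Furthermore, $G\in\nlgc$ if and only if \eqref{star} holds.
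\end{lem}

\begin{proof}
The group $L$ acts regularly on the non-identity elements of $K/K'$ and on those of $K'$. So both groups are elementary abelian and $K'\le\zent K$. Squaring induces an $L$-equivariant map $K/K'\to K'$. It is not trivial, as $K$ is non-abelian, so by regularity it is a bijection. This proves the first sentence of the conclusion.

By transitivity, $s=|\cent Kx:K'|\ge2$ is the same for all $x\in K\setminus K'$. So $K$ has $|K'|+s|L|$ classes, and hence $s|L|$ non-linear irreducible characters. If $G\in\nlgc$, then by Lemma~\ref{digits} at most two of these lie over each of the $|L|$ members of $\irr{K'}^{\#}$. Thus $s=2$, which is \eqref{star}.

Conversely, let $s=2$. Then $G$ has three non-linear irreducible characters: one of odd degree $|L|$, which is therefore real, and two of even degree, say $\chi$ and $\psi$. Let $x\in K\setminus K'$, and suppose that $x^y=x^{-1}$ with $y\in G$. Then $y^2\in\cent Gx\le K$, so $y\in K$ because $|L|$ is odd. But $(xy)^2=y^2$, against the injectivity of squaring on $K/K'$. So some irreducible character of $G$ is not real at $x$. The linear characters of $G$ are trivial on $K$, so this character is $\chi$ or $\psi$. Hence $\psi=\overline\chi$ and $G\in\nlgc$.
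\end{proof}

\begin{thm}\label{nonabelian}
Let $G=KL\in\nlgc$ be a Frobenius group with non-abelian kernel $K$. Then $G$ is of type {\rm(b3)}.
\end{thm}

\begin{proof}
As $K$ is non-abelian, $|L|$ is odd. In particular $L$ is solvable and $G$ is not perfect, so $L$ is cyclic by Proposition~\ref{frobenius}. Apply Theorem~\ref{abelian} to $G/K'$. It shows that $V=K/K'$ is elementary abelian of order $q^n$, say, and that $|L|$ is a multiple of $m=(q^n-1)/(q-1)$ dividing $q^n-1$. By Lemma~\ref{eigen}(a), $V$ is irreducible. Being nilpotent, $K$ is a $q$-group. Every chief factor of $G$ within $K$ is centralized by $K$ and is a faithful irreducible $L$-module, so it has order $q^n$.

\medskip
\emph{Step 1. If $K'$ is minimal normal in $G$, then $G$ is of type {\rm(b3)}.}

If $q=2$, then $|L|=2^n-1$ and Lemma~\ref{suzuki} applies. Let $q$ be odd. Since $K'$ is central in $K$ and has exponent $q$, the map $x\mapsto x^q$ induces an $L$-homomorphism $V\to K'$, and commutation induces an $L$-epimorphism $V\wedge V\to K'$. By Lemma~\ref{eigen}(b), the first map is not an isomorphism. So it is trivial, and $K$ has exponent $q$. Now $m$ is odd, as it divides $|L|$. Thus $n$ is odd and $|K:K'|$ is not a square. Lemma~\ref{digits} with $N=K'$ gives $q\le\varphi(q)$, a contradiction.

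\medskip
\emph{Step 2. $K'$ is minimal normal in $G$.}

Otherwise, passing to a factor group, we may assume that $1<N<K'$ is part of a chief series of $G$. By Step~1 and Lemma~\ref{suzuki}, applied to $G/N$, we have $q=2$, $[K',K]\le N$, and $x^2\in K'\setminus N$ for all $x\in K\setminus K'$. As $N\le\zent K$, the Three Subgroups Lemma shows that $K'$ is abelian.

Suppose that $K'$ is not elementary abelian. Then squaring induces an $L$-isomorphism $K'/N\to N$. So for each $x\in K$ we can define an endomorphism $f_x$ of $N$ by
$$f_x(a^2)=[a,x]\qquad(a\in K').$$
Since $N$ is central in $K$ and $K'$ is abelian, $x\mapsto f_x$ induces an $L$-homomorphism $V\to\End_{\GF(2)}(N)$. Its image is zero or irreducible. For $x\notin K'$ we have $x^4\ne1$ and $f_x(x^4)=[x^2,x]=1$, so $f_x$ is not invertible. By Lemma~\ref{eigen}(c) the image is zero, that is, $K'\le\zent K$. But then $[x,y]^2=[x^2,y]=1$ for all $x,y\in K$, and $K'$ is elementary abelian after all.

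Thus $K'$ is elementary abelian and $K$ has exponent $4$. As $|K:N|=2^{2n}$, Lemma~\ref{digits} shows that each $\nu\in\irr N^{\#}$ lies under a unique $\theta\in\irr K$. Then $\nu^K$ is a multiple of $\theta$, so $\theta$ vanishes outside $N$. For $x\in K\setminus K'$, the second orthogonality relation now gives
$$|\cent K{x^2}|=|\cent{K/N}{x^2N}|=|K:N|=|K'|.$$
This is impossible, because $\cent K{x^2}$ contains both $K'$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $G\in\nlgc$ be non-abelian. If $G$ is perfect, it is of type (c) by Theorem~\ref{DNT}. If $G$ is nilpotent, it is of type (a) by Theorem~\ref{nilpotent}. Otherwise it is of type (b), by Proposition~\ref{frobenius} and Theorems~\ref{abelian} and~\ref{nonabelian}.

Conversely, abelian groups lie in $\nlgc$ trivially. So do the groups of type (a) by Theorem~\ref{nilpotent}, those of types (b1) and (b2) by Theorem~\ref{abelian}, those of type (b3) by Lemma~\ref{suzuki}, and those of type (c) by Theorem~\ref{DNT}.
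\end{proof}

\begin{rem}\label{example}
Condition \eqref{star} does not follow from the rest of (b3). Let $\tau$ be an automorphism of odd order $>1$ of $F=\GF(2^n)$, with fixed field $F_0$. Let $K$ be Higman's group $A(n,\tau)$, the set $F\times F$ with product
$$(a,b)(c,d)=(a+c,\ b+d+a^\tau c).$$
An element $t$ of $L=F^\times$ acts on $K$ by $(a,b)\mapsto(ta,\,tt^\tau b)$. If $tt^\tau=1$, then $t$ is fixed by $\tau^2$, hence by $\tau$, and so $t=1$. Thus $G=K\rtimes L$ is a Frobenius group. The commutator of $(a,b)$ and $(c,d)$ is $(0,a^\tau c+ac^\tau)$, which for $a\ne0$ is trivial exactly when $c\in aF_0$. Hence $K'=\{0\}\times F$, and Lemma~\ref{suzuki} applies with $s=|F_0|$. So $G$ satisfies (b3) apart from \eqref{star}, and $G\in\nlgc$ only if $|F_0|=2$.

For instance, let $n=6$ and $a^\tau=a^4$, so that $s=4$. Over each $\nu\in\irr{K'}^{\#}$ there are four irreducible characters of $K$. The squares of their degrees add up to $64$, so each has degree $4$. They induce four distinct irreducible characters of $G$ of degree $252$. These take values in $\Q(\sqrt{-1})$, so they cannot all be Galois conjugate. The proof in \cite{DY} counts $2|L|$ non-linear irreducible characters of $K$, which is correct only when $s=2$. The character degrees of the groups $A(n,\tau)$ were determined by Sagirov; see \cite{DFH}.
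\end{rem}

\begin{proof}[Proof of Corollary~B]
A group with distinct non-linear degrees lies in $\nlgc$, so we go through the list of Theorem~A. By Lemma~\ref{vanish}, a group of type (a) has $|\zent G|(p-1)/p$ non-linear irreducible characters, all of one degree. This number is $1$ precisely when $|\zent G|=2$, that is, when $G$ is an extraspecial $2$-group. In type (b1) there are two non-linear irreducible characters, of degrees $2$ and $8$. In type (b2) there are $d$ of them, all of degree $|L|$. Groups of type (b3) have a pair of complex conjugate non-linear characters, by the proof of Lemma~\ref{suzuki}. Each group of type (c) has an irrational irreducible character \cite{Atlas}, and hence a repeated non-linear degree.
\end{proof}

\begin{thebibliography}{Atlas}

\bibitem[BCH]{BCH} Y. Berkovich, D. Chillag and M. Herzog, Finite groups in which the degrees of the nonlinear irreducible characters are distinct, \textit{Proc. Amer. Math. Soc.} \textbf{115} (1992), 955--959.

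\bibitem[BIK]{BIK} Y. Berkovich, I. M. Isaacs and L. Kazarin, Groups with distinct monolithic character degrees, \textit{J. Algebra} \textbf{216} (1999), 448--480.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[DFH]{DFH} W. Di, T. Feng and Z. He, On the irreducible characters of Suzuki $p$-groups, arXiv:2106.07196.

\bibitem[DNT]{DNT} S. Dolfi, G. Navarro and P. H. Tiep, Finite groups whose same degree characters are Galois conjugate, \textit{Israel J. Math.} \textbf{198} (2013), 283--331.

\bibitem[DY]{DY} S. Dolfi and M. K. Yadav, Finite groups whose non-linear irreducible characters of the same degree are Galois conjugate, arXiv:1603.03156.

\bibitem[Hig]{Hig} G. Higman, Suzuki $2$-groups, \textit{Illinois J. Math.} \textbf{7} (1963), 79--96.

\bibitem[H]{H} B. Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.

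\bibitem[I]{Is} I. M. Isaacs, \textit{Character Theory of Finite Groups}, Dover, New York, 1994.

\bibitem[L]{Lou} M. Loukaki, On distinct character degrees, arXiv:2201.07062.

\bibitem[ZY]{ZY} Y. Zeng and D. Yang, A characterization of finite groups by certain Galois conjugacy class of irreducible characters, arXiv:2208.07782.

\end{thebibliography}
\end{document}
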